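\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E_\lambda}

\title[A short proof of a spectral inequality]
{A short proof of the spectral inequality for Schr\"odinger operators
with power growth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu and Zhuge proved a spectral inequality for $-\Delta+V$ on $\R^n$, for
potentials of power growth and sensor sets of decaying density. It settled a
conjecture of Dicke, Seelmann and Veseli\'c. We give a short, self-contained
proof of their theorem by differentiating one Gaussian-weighted energy along
the backward heat flow. The proof uses no elliptic Carleman estimate,
three-ball inequality, cut-off function or exponential decay of
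eigenfunctions. It also shows that one of their hypotheses can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=V_1+V_2$ on $\R^n$, where $V_1$ is real and locally Lipschitz and $V_2$
is real and measurable. Assume that almost everywhere
\begin{equation}\label{A}
 V(x)\ge c_1(|x|-1)_+^{\beta_1},\qquad
 |\nabla V_1(x)|+|V_2(x)|^{4/3}\le c_2(1+|x|)^{\beta_2},
\end{equation}
with $c_1,c_2>0$ and $0<\beta_1\le\beta_2$. The operator $H=-\Delta+V$, defined
by its quadratic form, is nonnegative and has compact resolvent. Let $\EE$ be
the span of its eigenfunctions with eigenvalue at most $\lambda$. We write
$\|\cdot\|$ for the norm of $L^2(\R^n)$, and $Q_k=k+(-\frac12,\frac12)^n$ for
$k\in\Z^n$.

\begin{theorem}\label{main}
Assume \eqref{A}, and let $\sigma\ge0$ and $0<\gamma<\frac12$. Let
$\Omega\subset\R^n$ be a measurable set such that $\Omega\cap Q_k$ contains a
ball $B(z_k,\gamma^{1+|k|^\sigma})$ for every $k\in\Z^n$. Then, for all
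$\lambda>0$ and $\phi\in\EE$,
\[
 \|\phi\|\le
 \Big(\frac1\gamma\Big)^{C\lambda^{\frac{\sigma}{\beta_1}+\frac{\beta_2}{2\beta_1}}}
 \|\phi\|_{L^2(\Omega)},
\]
where $C$ depends only on $n,\beta_1,\beta_2,c_1,c_2,\sigma$.
\end{theorem}

This is the main theorem of Zhu and Zhuge \cite[Theorem 1]{ZZ}, except that
they also assume $|V_1|\le c_2(1+|x|)^{\beta_2}$. That extra bound forces
$\beta_1\le\beta_2$, so their hypotheses imply ours. The case $V=|x|^\beta$,
with $V_1=\max(|x|,1)^\beta$ and $\beta_1=\beta_2=\beta$, is the conjecture of
Dicke, Seelmann and Veseli\'c \cite{DSV}.

\subsection*{Previous results}
Dicke, Seelmann and Veseli\'c treated the harmonic oscillator in \cite{DSV1}.
For general potentials of power growth they obtained the exponent
$\frac{\sigma}{\beta_1}+\frac{2\beta_2}{3\beta_1}$ in \cite{DSV}.

The proof in \cite{ZZ} follows the scheme of \cite{LR,JL,NTTV}. It extends
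$\phi$ to a solution of an elliptic equation in $n+1$ variables, and uses a
boundary Carleman estimate and an interior Carleman estimate with a singular
weight. Each yields a three-ball inequality. These are combined by a covering
argument, together with an $H^1$ localization estimate that rests on the
exponential decay of eigenfunctions. To our knowledge, this is the only earlier
proof of the full statement in \cite{ZZ}.

Zhu \cite{Z} later obtained the same exponent for measurable sensor sets, when
$\sigma<1$ and $V$ is locally Lipschitz outside a ball, with the bound in
\eqref{A} imposed on $|V|+|\nabla V|$. His proof relies on the
Logunov--Malinnikova theorem on propagation of smallness \cite{LM}. Measurable
sensor sets are also treated by analyticity for $V=|x|^{2m}$ in \cite{AS}, and
by planar methods for $n=1$ in \cite{W,MZ}. Like \cite{ZZ}, we consider only
sensor sets that contain balls.

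\subsection*{What is new}
Our main contribution is the proof. Lemma~\ref{key} below, proved by completing
two squares, replaces the elliptic extension, both Carleman estimates and both
three-ball inequalities. Its Gaussian weight absorbs the growth of $V$, so no
cut-off is needed. The theorem follows by adding the lemma over finitely many
cubes, and the only localization required is Chebyshev's inequality.

As a by-product, the bound on $|V_1|$ is not needed. For $V=x_1^2+|x_2|^3$ on
$\R^2$, for example, Theorem~\ref{main} gives the exponent
$\frac\sigma2+\frac12$, while \cite{ZZ} gives $\frac\sigma2+\frac34$.

\subsection*{Sources of the ideas}
Gaussian-weighted monotonicity as a tool for unique continuation is due to Poon
\cite{Po}. Lemma~\ref{key} is a relative of the parabolic Carleman inequality
with a boundary term of Escauriaza, Fern\'andez and Vessella
\cite[Section 3]{EFV}. Inequality \eqref{hardy}, and its use to pass from a
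Gaussian to a ball, appear in \cite[Lemmas 3 and 4]{EFV}. The parabolic
frequency function has been used to prove spectral inequalities on bounded
domains \cite{BP,Ph}, and observability on $\R^n$ for bounded potentials
\cite{DWZ}. In place of a frequency quotient we use an energy in self-similar
variables, in the manner of Giga and Kohn \cite{GK}. This keeps every estimate
quadratic in $\phi$, with no denominator to control. No result of these papers
is assumed below.

\section{The weighted energy}

We may assume that $V_1\ge0$. Indeed, since $V\ge0$, replacing $V_1$ by
$(V_1)_+$ and $V_2$ by $V-(V_1)_+$ increases neither $|\nabla V_1|$ nor $|V_2|$.
We may also assume that $\phi$ is real, by treating its real and imaginary parts
separately. By the definition of $\EE$,
\begin{equation}\label{form}
 \int\big(|\nabla f|^2+V|f|^2\big)\,dx\le\lambda\|f\|^2\qquad(f\in\EE).
\end{equation}

Fix $K=36n$. Given $\phi\in\EE$ and parameters $0<\rho<1$ and
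$\tau\ge\max(1,\sqrt\lambda)$, put
\[
 u(r)=\exp\Big(\frac{r^2-\rho^2}{4\tau}\,(H+\tau^2)\Big)\phi,
 \qquad \rho\le r\le1 .
\]
Since $0\le H+\tau^2\le2\tau^2$ on the finite-dimensional space $\EE$, we have
\begin{equation}\label{u}
 u(r)\in\EE,\qquad u(\rho)=\phi,\qquad
 \|\phi\|^2\le\|u(r)\|^2\le e^{\tau}\|\phi\|^2 .
\end{equation}
For $z\in\R^n$ define the weight
\[
 \theta_z(r,x)=\big(r^{-K}e^{-|x-z|^2/r^2}\big)^{\tau}.
\]
It is at most $1$ when $r=1$ and when $x$ is far from $z$, which is where the
error terms will arise. It is exponentially large in $\tau$ when $x$ is near $z$
and $\frac14\le r\le\frac12$.

\begin{lemma}\label{key}
Suppose that, for almost every $x$,
\begin{equation}\label{W}
 W(x):=|x-z|\,|\nabla V_1(x)|+\tau^{-1}V_2(x)^2\le\tau^2e^{|x-z|^2-K}.
\end{equation}
Then
\begin{equation}\label{keyineq}
 \int_\rho^1\!\int_{\R^n}u^2\theta_z\,dx\;r\,dr
 \le 3e^{\tau}\|\phi\|^2+K\rho^{-K\tau}\int_{B(z,\sqrt K\rho)}\phi^2\,dx .
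\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta_z$. We first note that
\begin{equation}\label{tail}
 W\theta\le\tau^2\quad\text{for }r=1,\qquad\qquad
 W\theta\le\tau^2(\theta+1)\quad\text{for }0<r\le1 .
\end{equation}
The first bound follows from \eqref{W} and $\tau\ge1$. Where $|x-z|^2\le K$, the
second holds because $W\le\tau^2$. Where $|x-z|^2>K$, it follows from the first,
because there $r\partial_r\log\theta=\tau(2|x-z|^2/r^2-K)>0$.

\smallskip
\emph{Step 1: self-similar variables.}
Put $x=z+ry$ and
\[
 v(r,y)=r^{(n-K\tau)/2}\,u(r,z+ry),\qquad d\mu=e^{-\tau|y|^2}dy,
\]
so that $v^2\,d\mu=u^2\theta\,dx$. Potentials are always evaluated at $x=z+ry$.
By the chain rule, the equation
$2\tau r\,\partial_ru=r^2(-\Delta_x+V+\tau^2)u$ becomes
\begin{equation}\label{eq}
 2\tau r\,v_r=Lv+qv+r^2V_2v,
\end{equation}
where the subscript denotes $\partial_r$ at fixed $y$, and
\[
 L=-\Delta_y+2\tau\,y\cdot\nabla_y,\qquad
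 q=r^2(V_1+\tau^2)+n\tau-K\tau^2 .
\]
Integration by parts gives $\int(Lf)g\,d\mu=\int\nabla f\cdot\nabla g\,d\mu$.
Define
\[
 E(r)=\int\big(|\nabla v|^2+qv^2\big)\,d\mu .
\]

The calculations below are justified as follows. By \eqref{A}, the functions
$V_1,\nabla V_1,V_2$ grow at most polynomially. The function $u$ is a finite sum
of eigenfunctions $\psi_j$, with coefficients smooth in $r$. Since
$\Delta\psi_j=(V-\lambda_j)\psi_j$ and $\psi_j\in L^2$, the interior $H^2$
estimate for the Laplacian bounds $\|\psi_j\|_{H^2(B(0,\ell))}$ by a polynomial
in $\ell$. Hence $r\mapsto v(r,\cdot)$ is continuous into $H^2(B(0,\ell))$ and
$C^1$ into $H^1(B(0,\ell))$, with bounds polynomial in $\ell$ and uniform on
$[\rho,1]$. As $\mu$ is Gaussian, all the integrals converge and integration by
parts produces no term at infinity. For the same reason $E$ is Lipschitz, and it
can be differentiated under the integral sign for almost every $r$.

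\smallskip
\emph{Step 2: the derivative of $E$.}
Use \eqref{eq} and complete the square:
\begin{align*}
 E'(r)&=\int\big(2(Lv+qv)v_r+q_rv^2\big)\,d\mu
       =\int\big(4\tau r\,v_r^2-2r^2V_2\,vv_r+q_rv^2\big)\,d\mu\\
      &=4\tau r\int\Big(v_r-\frac{rV_2v}{4\tau}\Big)^2d\mu
        +\int\Big(q_r-\frac{r^3V_2^2}{4\tau}\Big)v^2\,d\mu .
\end{align*}
Here $q_r=r\big(2\tau^2+2V_1+(x-z)\cdot\nabla V_1\big)$, with $V_1\ge0$ and
$r\le1$. Together with \eqref{tail} and \eqref{u}, this gives
\begin{equation}\label{der}
 E'(r)\ge r\int(2\tau^2-W)\,u^2\theta\,dx
 \ge\tau^2r\Big(\int u^2\theta\,dx-e^\tau\|\phi\|^2\Big).
\end{equation}

\smallskip
\emph{Step 3: the endpoint $r=1$.}
We have $V_1=V-V_2\le V+\tau+V_2^2/\tau\le V+\tau+W$. Since $K\ge n+2$ and
$\tau\ge1$, it follows that $q\le V+W$ at $r=1$. Also $\theta\le1$ at $r=1$. So
\eqref{form}, \eqref{tail} and \eqref{u} give
\begin{equation}\label{top}
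 E(1)\le\int\big(|\nabla u|^2+Vu^2+Wu^2\big)\theta\,dx\,\Big|_{r=1}
 \le(\lambda+\tau^2)\|u(1)\|^2\le2\tau^2e^\tau\|\phi\|^2 .
\end{equation}

\smallskip
\emph{Step 4: the endpoint $r=\rho$.}
Expanding the square and integrating the cross term $-\tau y\cdot\nabla(v^2)$ by
parts, we find
\begin{equation}\label{hardy}
 0\le\int|\nabla v-\tau yv|^2\,d\mu
 =\int\big(|\nabla v|^2+n\tau v^2-\tau^2|y|^2v^2\big)\,d\mu .
\end{equation}
Now $q\ge n\tau-K\tau^2$, $u(\rho)=\phi$ and
$\theta(\rho,\cdot)\le\rho^{-K\tau}$. Therefore
\begin{equation}\label{bottom}
 E(\rho)\ge\tau^2\int(|y|^2-K)\,v(\rho,y)^2\,d\mu
 \ge-\tau^2K\rho^{-K\tau}\int_{B(z,\sqrt K\rho)}\phi^2\,dx ,
\end{equation}
where the last step discards the region $|y|^2\ge K$.

\smallskip
Integrate \eqref{der} over $[\rho,1]$, insert \eqref{top} and \eqref{bottom},
and divide by $\tau^2$. This gives \eqref{keyineq}.
\end{proof}

\section{Proof of Theorem \ref{main}}

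Constants $C$ depend only on $n,\beta_1,\beta_2,c_1,c_2,\sigma$. We may assume
$\phi\ne0$. Then $\lambda$ is at least the lowest eigenvalue of
$-\Delta+c_1(|x|-1)_+^{\beta_1}$. That eigenvalue is positive, because a nonzero
$L^2$ function cannot have zero gradient. Thus $\lambda\ge1/C$.

\smallskip
\emph{Localization.}
Let
\[
 R=\big\lceil 1+(2\lambda/c_1)^{1/\beta_1}\big\rceil\le C\lambda^{1/\beta_1},
 \qquad J=\Z^n\cap[-R,R]^n .
\]
The cubes $Q_k$, $k\in J$, cover $B(0,R)$ up to a null set, and $V\ge2\lambda$
outside $B(0,R)$. By \eqref{form}, every $f\in\EE$ satisfies
$\int_{|x|\ge R}|f|^2\le\frac12\|f\|^2$. Hence
\begin{equation}\label{loc}
 \sum_{k\in J}\int_{Q_k}|f|^2\,dx\ge\tfrac12\|f\|^2\qquad(f\in\EE).
\end{equation}

\smallskip
\emph{Choice of parameters.}
With a constant $A\ge1$ to be fixed, put
\[
 \rho=K^{-1/2}\,\gamma^{1+(\sqrt nR)^\sigma}<\tfrac14,
 \qquad \tau=AR^{\beta_2/2}.
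\]
Then $B(z_k,\sqrt K\rho)\subset\Omega\cap Q_k$ for all $k\in J$. Let $z=z_k$
with $k\in J$, and write $d=|x-z|$. Since $1+|x|\le CR(1+d)$ and
$\tau\ge R^{\beta_2/2}$, assumption \eqref{A} gives
\[
 W(x)\le CR^{\beta_2}(1+d)^{1+\beta_2}
        +C\tau^{-1}R^{3\beta_2/2}(1+d)^{3\beta_2/2}
 \le CR^{\beta_2}e^{d^2-K},
\]
with $C$ independent of $A$. Also
$\lambda\le c_1R^{\beta_1}\le c_1R^{\beta_2}$ and
$\log\#J=n\log(2R+1)\le CR^{\beta_2/2}$. So we can fix $A$, depending only on
$n,\beta_2,c_1,c_2$, such that
\[
 \tau^2\ge\lambda,\qquad \#J\le e^\tau,\qquad
 \text{and \eqref{W} holds for every $z=z_k$ with $k\in J$.}
\]

\smallskip
\emph{Summation.}
If $x\in Q_k$ and $\frac14\le r\le\frac12$, then $|x-z_k|^2\le n$, and so
\[
 \theta_{z_k}(r,x)\ge\big(2^{36n}e^{-16n}\big)^\tau\ge e^{8\tau},
\]
because $36\log2>24$. The function $u$ does not depend on $k$. Sum
\eqref{keyineq} over $z=z_k$, $k\in J$, keeping on the left only
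$\frac14\le r\le\frac12$ and $x\in Q_k$. Using \eqref{loc} for $f=u(r)$, the
lower bound in \eqref{u}, and $\int_{1/4}^{1/2}r\,dr=\frac3{32}$, we obtain
\[
 \tfrac{3}{64}\,e^{8\tau}\|\phi\|^2
 \le 3e^{2\tau}\|\phi\|^2+K\rho^{-K\tau}\|\phi\|_{L^2(\Omega)}^2 .
\]
Since $\tau\ge1$ and $e^6>128$, we have
$\frac3{64}e^{8\tau}-3e^{2\tau}\ge1$. Therefore
\[
 \|\phi\|^2\le K\rho^{-K\tau}\|\phi\|_{L^2(\Omega)}^2 .
\]
Finally, $\gamma<\frac12$ gives $\log(1/\rho)\le CR^\sigma\log(1/\gamma)$. Hence
\[
 \log\big(K\rho^{-K\tau}\big)
 \le CR^{\sigma+\beta_2/2}\log\frac1\gamma
 \le C\lambda^{\frac{\sigma}{\beta_1}+\frac{\beta_2}{2\beta_1}}\log\frac1\gamma ,
\]
which proves the theorem. \qed

\begin{thebibliography}{NTTV}

\bibitem[AS]{AS} P. Alphonse and A. Seelmann,
\emph{Quantitative spectral inequalities for the anisotropic Shubin operators
and applications to null-controllability},
C. R. Math. 362 (2024), 1635--1659.

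\bibitem[BP]{BP} C. Bardos and K. D. Phung,
\emph{Observation estimate for kinetic transport equations by diffusion
approximation}, C. R. Math. 355 (2017), 640--664.

\bibitem[DSV1]{DSV1} A. Dicke, A. Seelmann and I. Veseli\'c,
\emph{Uncertainty principle for Hermite functions and null-controllability with
sensor sets of decaying density}, arXiv:2201.11703.

\bibitem[DSV2]{DSV} A. Dicke, A. Seelmann and I. Veseli\'c,
\emph{Spectral inequality with sensor sets of decaying density for Schr\"odinger
operators with power growth potentials}, arXiv:2206.08682.

\bibitem[DWZ]{DWZ} Y. Duan, L. Wang and C. Zhang,
\emph{Observability inequalities for the heat equation with bounded potentials
on the whole space}, arXiv:1910.04340.

\bibitem[EFV]{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella,
\emph{Doubling properties of caloric functions},
Appl. Anal. 85 (2006), 205--223; arXiv:math/0611462.

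\bibitem[GK]{GK} Y. Giga and R. V. Kohn,
\emph{Asymptotically self-similar blow-up of semilinear heat equations},
Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem[JL]{JL} D. Jerison and G. Lebeau,
\emph{Nodal sets of sums of eigenfunctions}, in Harmonic Analysis and Partial
Differential Equations (Chicago, 1996), Univ. Chicago Press, 1999, 223--239.

\bibitem[LR]{LR} G. Lebeau and L. Robbiano,
\emph{Contr\^ole exact de l'\'equation de la chaleur},
Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem[LM]{LM} A. Logunov and E. Malinnikova,
\emph{Quantitative propagation of smallness for solutions of elliptic
equations}, Proceedings of the International Congress of Mathematicians,
Rio de Janeiro, 2018.

\bibitem[MZ]{MZ} E. Malinnikova and J. Zhu,
\emph{Spectral inequalities for Schr\"odinger equations and quantitative
propagation of smallness in the plane}, arXiv:2505.03996.

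\bibitem[NTTV]{NTTV} I. Naki\'c, M. T\"aufer, M. Tautenhahn and I. Veseli\'c,
\emph{Scale-free unique continuation principle for spectral projectors,
eigenvalue-lifting and Wegner estimates for random Schr\"odinger operators},
Anal. PDE 11 (2018), 1049--1081.

\bibitem[Ph]{Ph} K. D. Phung,
\emph{Carleman commutator approach in logarithmic convexity for parabolic
equations}, arXiv:1802.05949.

\bibitem[Po]{Po} C.-C. Poon,
\emph{Unique continuation for parabolic equations},
Comm. Partial Differential Equations 21 (1996), 521--539.

\bibitem[W]{W} Y. Wang,
\emph{Quantitative 2D propagation of smallness and control for 1D heat equations
with power growth potentials}, arXiv:2403.07643.

\bibitem[Z]{Z} J. Zhu,
\emph{Spectral inequalities for Schr\"odinger equations with various
potentials}, arXiv:2403.08975.

\bibitem[ZZ]{ZZ} J. Zhu and J. Zhuge,
\emph{Spectral inequality for Schr\"odinger equations with power growth
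potentials}, arXiv:2301.12338.

\end{thebibliography}
\end{document}
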